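\documentclass[onecolumn,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Pt}{\mathbf{P}}
\newcommand{\Kt}{\mathbf{K}}
\newcommand{\Rt}{\mathbf{R}}
\newcommand{\xt}{\mathbf{x}}
\newcommand{\rt}{\mathbf{r}}
\newcommand{\zb}{\bar z}
\newcommand{\tb}{\bar t}
\newcommand{\cb}{\bar\chi}
\newcommand{\xb}{\bar\xi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Electroweak currents with two quark masses at one loop in the dipole picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the one-loop light cone wave functions of vector, axial, scalar and pseudoscalar currents that create a quark and an antiquark of different masses. From them we obtain, at next-to-leading order in the dipole picture, all five unpolarized structure functions of charged and neutral current deep inelastic scattering. The loop correction is a one-dimensional integral of Bessel functions over a shifted quark mass, with elementary weights. For a photon it reproduces the known massive result, and it removes one of the two parameter integrals in that result.
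\end{abstract}

\maketitle

\section{Introduction}

At small Bjorken $x$ the gluon fields in a proton or nucleus are so strong that a probe scatters on them many times. In deep inelastic scattering (DIS) this regime is described by the dipole picture~\cite{dipole}. The exchanged boson fluctuates into partons, which cross the target along Wilson lines, and the boson enters only through its light cone wave functions (LCWFs). Weak currents probe the same Wilson lines as the photon, and they determine the cross sections of ultra-high-energy neutrinos. Quark masses have effects on them that have no analog for the photon. The $c\bar s$ and $t\bar b$ currents are not conserved, which enhances $F_L$, and the eikonal part of $F_3$ is due entirely to the difference of the two masses~\cite{FZ,FZ2}.

For the photon the dipole picture has reached next-to-leading order (NLO), first for massless quarks~\cite{BC,Beuf,HLP}. Beuf, Lappi and Paatelainen then included a quark mass~\cite{BLP,BLPlong}. Their result has been applied to heavy vector mesons and to HERA data~\cite{appl} and is implemented in a public code~\cite{HMP}. Its loop correction contains two-dimensional parameter integrals, which are evaluated numerically. The massless calculation has also been repeated with other rapidity regulators~\cite{ABP}. For weak currents with massive quarks, we know of dipole picture results only at leading order (LO)~\cite{Barone,FZ}. In collinear factorization, by comparison, charged current heavy quark production is known to order $\alpha_s^2$~\cite{coll}.

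In this Letter we obtain the NLO wave functions and cross sections for arbitrary vector and axial couplings, two independent masses and all four boson polarizations. Only one parameter integral remains in the wave functions. The Supplemental material contains the derivation and an analytic comparison with Ref.~\cite{BLP}.

\section{Calculational setup}

\paragraph{Kinematics}
The current is $\bar\psi_0\gamma^\mu(g_V-g_A\gamma_5)\psi_1$ with real couplings. It carries momentum $q$, with $q^2=-Q^2<0$ and $\mathbf q=0$, and we set $q^+=1$. The labels $0,1,2$ denote the quark, antiquark and gluon, with plus momenta $z_i$ and transverse positions $\xt_i$. We write $\xt_{ij}=\xt_i-\xt_j$, $\rt=\xt_{01}$, and $\bar x=1-x$ for any fraction $x$. In the two-parton state the quark has plus momentum $z$ and transverse momentum $\Pt$. With pole masses $m_0,m_1\geq0$, define
\begin{equation}
\kappa_\chi^2=\chi\cb Q^2+\cb m_0^2+\chi m_1^2,\qquad
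M^\pm_\chi=\cb m_0\pm\chi m_1,\qquad
\kappa=\kappa_z,\qquad E=\Pt^2+\kappa^2 .
\end{equation}

\paragraph{Wave functions from the covariant vertex}
A LCWF is a covariant amplitude in light cone gauge, projected on the good spinor components and integrated over the relative minus momentum~\cite{CM,LB}. This relation was recently studied at one loop in scalar theory~\cite{scalar}. It is most useful when combined with a parametric representation of the amplitude, as is familiar from the Wick--Cutkosky model and the Nakanishi representation~\cite{WC}. We use it here in place of time-ordered diagrams.

For off-shell momenta $k_0+k_1=q$, the virtualities $s_i=m_i^2-k_i^2$ obey $\zb s_0+zs_1=E$. The minus momentum can therefore be parametrized by $s_0=E+zy$ and $s_1=E-\zb y$. For a vertex $\Gamma$ we define
\begin{equation}\label{def}
\tilde\psi_\Gamma(\Pt)=\sqrt{z\zb}\int\frac{\ud y}{2\pi i}\,
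\frac{\bar u(0)\Lambda_\Gamma v(1)}{(s_0-i0)(s_1-i0)},\qquad
\psi_\Gamma(\rt)=\int\frac{\ud^2\Pt}{2\pi}\,e^{i\Pt\cdot\rt}\,\tilde\psi_\Gamma(\Pt).
\end{equation}
The spinors are on shell. The vertex function $\Lambda_\Gamma=\Gamma+\mathcal O(\alpha_s)$ includes the self-energies of both legs. We expand $\psi=\psi^{(0)}+a_s\psi^{(1)}$, where $a_s=\alpha_sC_F/2\pi$.

\paragraph{Regularization and mass renormalization}
We use conventional dimensional regularization with $D=4-2\varepsilon$. The cutoff $|l^+|>\alpha$ on the gluon momentum is imposed on the terms of the gluon propagator that contain $1/l^+$. The $g^{\mu\nu}$ term needs no cutoff and stays Lorentz covariant. One pole mass counterterm per flavor is then enough, and the separate kinetic and vertex masses discussed in Ref.~\cite{BLP} do not arise. The scalar density is renormalized in the $\overline{\rm MS}$ scheme. We abbreviate
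\begin{equation}
L_\varepsilon=\frac1\varepsilon-\gamma_E+\ln 4\pi\mu^2,\qquad
L_r=L_\varepsilon+\ln\frac{r^2}{4}+2\gamma_E .
\end{equation}

\paragraph{Spinor structure}
Three vertices are needed: $\Gamma=\gamma^+,\gamma^j,1$, labeled $+,j,S$. To these we assign, in the same order,
\begin{equation}
\Gamma_\perp=0,\ \gamma^j,\ 1,\qquad \eta_\Gamma=1,\ 1,\ -1,\qquad c_\Gamma=\tfrac12,\ \tfrac12,\ 2 .
\end{equation}
A product $G$ of transverse Dirac matrices will stand for the $2\times2$ helicity matrix $\bar u(0)\gamma^+Gv(1)/(2\sqrt{z_0z_1})$. Helicity sums are then traces, with $\tr1=2$. In four dimensions one can take $\gamma^1=i\sigma_2$, $\gamma^2=-i\sigma_1$ and $\gamma_5=\sigma_3$. We write $\hat P=P^i\gamma^i$, and similarly for other transverse vectors. The Dirac equation gives the tree vertices $V_\Gamma(z,\Pt)=\sqrt{z\zb}\,\bar u\Gamma v$:
\begin{equation}\label{tree}
V_+=2z\zb,\qquad V_j=M_z^+\gamma^j+z\gamma^j\hat P-\zb\hat P\gamma^j,\qquad V_S=M_z^--\hat P .
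\end{equation}
The part of $V_\Gamma$ linear in $\Pt$ is called $V'_\Gamma$. At LO, $\tilde\psi_\Gamma=V_\Gamma/E$, so that $\psi^{(0)}_\Gamma=V_\Gamma K_0(\kappa r)$ with $\Pt=-i\nabla_{\rt}$.

The symbol $[0\leftrightarrow1]$ exchanges the masses, momenta and positions of the quark and antiquark, and reverses the order of the Dirac matrices. In particular it sends $z\to\zb$ and $\Pt\to-\Pt$. By charge conjugation, the mirror image of a two-parton diagram is $\eta_\Gamma$ times its image under $[0\leftrightarrow1]$.

\paragraph{Polarizations and axial currents}
The four polarization vectors are the transverse $\epsilon_{\pm1}$, $\epsilon_q=q/Q$ and $\epsilon_L=q/Q+Qn$, where $n\cdot k=k^+$. The Ward identity turns the vertex $\slashed q$ into the scalar density times the mass difference, plus a difference of two quark propagators. The projected propagators depend only on $k_i^2$ and $k_i^+$, so their $y$ integral is independent of $\Pt$. They describe a pointlike color singlet, which does not scatter. The corresponding terms in the $q\bar qg$ amplitude cancel between the two diagrams. For the vector current we therefore have
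\begin{equation}\label{pol}
\psi_{\pm1}=-\epsilon^j_{\pm1}\psi_j,\qquad
\psi_q=\frac{m_0(\mu)-m_1(\mu)}{Q}\,\psi_S,\qquad
\psi_L=Q\psi_++\psi_q ,
\end{equation}
with $\boldsymbol\epsilon_{\pm1}=(1,\pm i)/\sqrt2$ and the $\overline{\rm MS}$ masses
\begin{equation}\label{msbar}
m_i(\mu)=m_i\left[1-a_s\left(\frac32\ln\frac{\mu^2}{m_i^2}+2\right)\right].
\end{equation}
Closed quark loops attached to a single current first contribute to the cross section at order $\alpha_s^2$. We can thus use an anticommuting $\gamma_5$. Moving it to the end of the antiquark line reverses the sign of $m_1$. In both Fock states the boson wave function is then
\begin{equation}\label{VA}
\Psi_\lambda=g_V\,\psi_\lambda(m_0,m_1)-g_A\,\psi_\lambda(m_0,-m_1)\,\gamma_5,\qquad \lambda=\pm1,L,q .
\end{equation}
The same rule gives the pseudoscalar wave function from $\psi_S$.

\paragraph{Scattering on the target}
In the eikonal approximation the cross section is a sum of wave function overlaps weighted by $N_{01}=\mathrm{Re}(1-\mathcal S_{01})$ and $N_{012}=\mathrm{Re}(1-\mathcal S_{012})$~\cite{Beuf,HLP}. Here $\mathcal S_{01}$ and $\mathcal S_{012}$ are the target averages of
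\[
\frac{1}{N_c}\mathrm{Tr}\big[U_F(\xt_0)U_F^\dagger(\xt_1)\big],\qquad
\frac{1}{N_cC_F}\mathrm{Tr}\big[t^bU_F(\xt_0)t^cU_F^\dagger(\xt_1)\big]U_A^{bc}(\xt_2),
\]
with fundamental and adjoint Wilson lines $U_F$ and $U_A$. We cancel the ultraviolet (UV) poles between the two Fock states with the Gaussian subtraction of Ref.~\cite{HLP}.

\section{Result and discussion}

Let $\sigma>0$ be a shift of $m_0^2$. It changes $\kappa$ into $\kappa(\sigma)=\sqrt{\kappa^2+\zb\sigma}$. Define
\begin{equation}\label{tdef}
t=t_\chi=\frac{\cb\sigma}{\kappa_\chi^2+\cb\sigma},\qquad w=z-\chi,\qquad \av f=\int_0^z\ud\chi\,f ,
\end{equation}
so that $t_0=\sigma/(\sigma+m_0^2)$ and $t_z=\zb\sigma/\kappa(\sigma)^2$. Our main result is the one-loop wave function
\begin{align}
\psi^{(1)}_\Gamma&=\left\{\left[\frac32+\ln\frac\alpha z+\ln\frac{\alpha}{\zb}\right]L_r+\Omega_\Gamma\right\}\psi_\Gamma^{(0)}
+I_\Gamma+\eta_\Gamma I_\Gamma[0\leftrightarrow1],\label{main}\\
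I_\Gamma&=\int_0^\infty\frac{\ud\sigma}{\sigma}\Big\{\mathcal A_\Gamma\,K_0\big(\kappa(\sigma)r\big)
+\mathcal B_\Gamma\big[K_0\big(\kappa(\sigma)r\big)-K_0(\kappa r)\big]\Big\}.\label{I}
\end{align}
The pole multiplies the $D$-dimensional LO wave function. The constant is
\begin{equation}\label{Omega}
\Omega_\Gamma=2-\frac{\pi^2}{3}+\ln^2\frac z\zb-\frac12\ln z\zb
+\int_0^1\ud\chi\left[\left(\frac1{|z-\chi|}+\frac12\right)\ln\frac{\kappa^2}{\kappa_\chi^2}
+\left(c_\Gamma-\frac12\right)\ln\frac{\mu^2}{\kappa_\chi^2}\right],
\end{equation}
and the weights are
\begin{align}
\mathcal A_\Gamma={}&V_\Gamma\left[t_z-\av{\frac t\cb}-c_\Gamma\av{t^2}\right]
+V'_\Gamma\left\{\av{\frac t\cb}-t_z\left[\frac34+\ln t_0+\frac{m_1^2}{\zb\sigma}\av{\frac{wt}{\cb^2}}\right]\right\}\nonumber\\
&-\zb m_0t_0\left(1+\frac{t_0}{2}\right)\Gamma_\perp+\av{tX_\Gamma},\label{A}\\
\mathcal B_\Gamma={}&V_\Gamma\left[2\ln t_0-\frac{1-t_0^2}{2}-\frac{2m_1^2}{\sigma}\av{\frac{\chi t\tb}{\cb^2}}\right]
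-\frac1\sigma\av{\frac{t^2Y_\Gamma}{\cb}}.\label{B}
\end{align}
The remaining dependence on the vertex is contained in
\begin{equation}\label{XY}
\begin{aligned}
X_+&=2\zb\left[\frac z\cb-t(\zb+tw)\right],&
Y_+&=(m_0+m_1)M^+_\chi V_++2\big[\cb m_0(\zb+tw)-\chi m_1(z-tw)\big]V_S,\\
X_j&=\zb\left[\frac{m_0-tm_1}{\cb}\gamma^j+2t\tb P^j\right],&
Y_j&=M^+_\chi\big[(m_0+m_1)V_j-2\tb P^jV_S\big],\\
X_S&=\zb\left[\frac{m_0}{\cb}+t(m_0+m_1)\right],&
Y_S&=(m_0-m_1)M^-_\chi V_S .
\end{aligned}
\end{equation}
In Eq.~\eqref{I}, $\Pt=-i\nabla_{\rt}$ acts on the Bessel functions. Every bracket $\av{\cdots}$ is an elementary function of $\sigma$, given by Eqs.~\eqref{mom}--\eqref{rec}, and $\Omega_\Gamma$ reduces to dilogarithms by Eq.~\eqref{dilog}. The $\sigma$ integral converges absolutely, also when one or both masses vanish. Indeed, $\mathcal A=\mathcal O(\sigma\ln\sigma)$ and $\mathcal B=\mathcal O(\ln\sigma)$ at small $\sigma$, while $\mathcal A=\mathcal O(1)$ and $\mathcal B=\mathcal O(1/\sigma)$ at large $\sigma$.

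For the $q\bar qg$ state set $z=z_0+z_2$, $\xi=z_2/z$, $\zeta=\xi\xb/z_1$ and $\Rt=\xb\xt_0+\xi\xt_2-\xt_1$. For a gluon polarized along the transverse direction $a$, the wave function is
\begin{equation}\label{three}
\psi^a_\Gamma=\phi^a_\Gamma-\eta_\Gamma\phi^a_\Gamma[0\leftrightarrow1],\qquad
\phi^a_\Gamma=\sum_{k=0,1}U^a_k\big[V_\Gamma(z,\mathbf 0)\,\mathcal G_{k0}+iV'_\Gamma(z,\Rt)\,\mathcal G_{k1}\big]-\xi\xb\,\gamma^a\Gamma_\perp\mathcal F_1(\zeta).
\end{equation}
Here $U_0^a=-\xi^2m_0\gamma^a$, $U_1^a=i(2\xb x_{20}^a-\xi\hat x_{20}\gamma^a)$, and
\begin{equation}\label{G}
\mathcal G_{kl}=\frac12\int_\zeta^\infty\ud u\,u^{k-1}\mathcal F_{k+l}(u),\qquad
\mathcal F_n(u)=\left(\frac{k_u}{r_u}\right)^nK_n(k_ur_u),\qquad
k_u^2=\kappa^2+\frac{\xi^2m_0^2}{u},\quad r_u^2=\Rt^2+u\xt_{20}^2 .
\end{equation}
For equal masses, this one-dimensional form of the emission integrals appears in Ref.~\cite{HMP}.

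To write the cross section, define
\begin{equation}\label{fin}
\psi_\Gamma^{\rm fin}=\left(\Omega_\Gamma-\tfrac12\right)\psi_\Gamma^{(0)}+I_\Gamma+\eta_\Gamma I_\Gamma[0\leftrightarrow1].
\end{equation}
Insert $\psi^{(0)}+a_s\psi^{\rm fin}$ in Eqs.~\eqref{pol}--\eqref{VA}, and call the result $\Psi^{(0)}+a_s\Psi^{\rm fin}+\mathcal O(a_s^2)$. Build $\Psi^a$ from $\psi^a$ in the same way, at lowest order. With $\int_{\xt}=\int\ud^2\xt/2\pi$, the NLO cross section matrix for one pair of flavors is
\begin{align}
\sigma_{\lambda\lambda'}={}&\frac{N_c}{2\pi}\int_0^1\ud z\int_{\xt_0,\xt_1}N_{01}\,\mathrm{Re}\,
\tr\Big[\Psi_\lambda^{(0)\dagger}\Psi_{\lambda'}^{(0)}
+a_s\big(\Psi_\lambda^{(0)\dagger}\Psi^{\rm fin}_{\lambda'}+\Psi_\lambda^{{\rm fin}\dagger}\Psi^{(0)}_{\lambda'}\big)\Big]\nonumber\\
&+\frac{N_ca_s}{2\pi}\int_\alpha^1\frac{\ud z_2}{z_2}\int_0^{1-z_2}\!\ud z_0\int_{\xt_0,\xt_1,\xt_2}\mathrm{Re}\,
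\bigg\{N_{012}\sum_a\tr\Psi_\lambda^{a\dagger}\Psi^a_{\lambda'}\nonumber\\
&\qquad\qquad-N_{01}\sum_{i=0,1}\frac{2(1+\xb_i^{\,2})}{\xt_{2i}^2}\,e^{-\xt_{2i}^2/(r^2e^{\gamma_E})}\,
\tr\Psi_\lambda^{(0)\dagger}\Psi^{(0)}_{\lambda'}\Big|_{z=z^{(i)}}\bigg\}.\label{xs}
\end{align}
In the second integral $z_1=1-z_0-z_2$, $\xi_i=z_2/(z_i+z_2)$, $z^{(0)}=z_0+z_2$ and $z^{(1)}=z_0$. All traces are over $2\times2$ matrices. The poles in $\varepsilon$ have canceled, and the explicit $\mu$ dependence cancels between Eqs.~\eqref{msbar} and \eqref{Omega}.

For an unpolarized target, rotational symmetry leaves five independent entries. Three of them give
\begin{equation}
F_T=\frac{Q^2}{2\pi}(\sigma_{-1,-1}+\sigma_{+1,+1}),\qquad
xF_3=\frac{Q^2}{2\pi}(\sigma_{-1,-1}-\sigma_{+1,+1}),\qquad
F_L=\frac{Q^2}{\pi}\sigma_{LL},
\end{equation}
and $F_2=F_T+F_L$. In these relations $(g_V,g_A)=(e_f,0)$ for the photon and $g_V=g_A=|V_{\rm CKM}|$ for the $W$. The entries $\sigma_{qq}$ and $\sigma_{Lq}$ fix $F_4$ and $F_5$, which contribute for massive leptons. The $\gamma Z$ interference follows by using photon couplings in one factor and $Z$ couplings in the other.

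As $z_2\to0$, Eq.~\eqref{three} tends to $2i(x^a_{20}/\xt_{20}^2-x^a_{21}/\xt_{21}^2)\psi^{(0)}_\Gamma$. The coefficient of $\ln(1/\alpha)$ in Eq.~\eqref{xs} is therefore one step of Balitsky--Kovchegov evolution~\cite{BK} applied to the LO cross section, for every polarization. It can be resummed as for the photon~\cite{DHLZ}.

For $m_0=m_1$ and $g_A=0$, our formulas reduce to those of Ref.~\cite{BLP}. This confirms that calculation by a different method. For massless vector currents the two $I_\Gamma$ terms cancel and $\Omega_\Gamma-\frac12=\frac52-\frac{\pi^2}{6}+\frac12\ln^2(z/\zb)$, as in Refs.~\cite{Beuf,HLP}. The dependence on two different masses is tested separately, by the Ward identity and by the behavior at large $\Pt$.

To summarize, the NLO dipole picture with exact quark masses now covers $W$ and $Z$ exchange. The target enters through the same $N_{01}$ and $N_{012}$ as for the photon, so dipole amplitudes from NLO fits to HERA data can be used for neutrino scattering at the same order. We have not evaluated the cross sections numerically. Valence contributions and finite energy corrections~\cite{BLMT} lie outside the eikonal approximation and are not included.

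\appendix
\section*{Supplemental material}

We first derive Eq.~\eqref{main}, then Eqs.~\eqref{three} and \eqref{xs}. After that we give the closed forms and the checks. The label $\Gamma$ is dropped where it is not needed. Integrals over $t$ run from 0 to 1 unless indicated.

\section{Evaluation of the loop diagrams}

The gluon propagator has the numerator $g^{\mu\nu}-\theta(|l^+|-\alpha)(n^\mu l^\nu+l^\mu n^\nu)/l^+$. We treat the $g^{\mu\nu}$ term first.

\paragraph{Vertex}
Give the gluon, quark and antiquark the Feynman parameters $\tb$, $t\cb$ and $t\chi$. For now $t$ is an independent variable. The momentum integral gives
\begin{gather}
a_s\int_0^1\ud\chi\int t\,\ud t\left\{\frac14\gamma^\mu\gamma^\rho\Gamma\gamma_\rho\gamma_\mu\,(L_\varepsilon-\ln\Delta)-\frac{\mathcal N}{\Delta}\right\},\qquad
\mathcal N=\frac12\gamma^\mu(\slashed p_0+m_0)\Gamma(-\slashed p_1+m_1)\gamma_\mu,\label{vert}\\
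p_0=\tb k_0+t\chi q,\qquad p_1=\tb k_1+t\cb q,\qquad
\Delta=t\big[t\kappa_\chi^2+\tb(\cb s_0+\chi s_1)\big]=t\big[t\kappa_\chi^2+\tb(E+wy)\big].
\end{gather}
The first Dirac structure equals $(1-\varepsilon)^2\Gamma$ for a vector and $(2-\varepsilon)^2$ for a scalar.

The $y^2$ term in $\mathcal N$ contains $\gamma^+\Gamma\gamma^+$, which vanishes for our three vertices. For $w\neq0$, the integrand of Eq.~\eqref{def} thus falls at least as fast as $\ln|y|/y^2$. After $y$ is rotated to the imaginary axis, the $y$ integral of the modulus grows only like $|\ln|w||$ as $w\to0$. The integrations can therefore be interchanged, and no term is concentrated at $\chi=z$.

For $\chi<z$, the singularity of $\Delta$ lies on the same side of the contour as the pole at $s_0=0$. We close the contour on the other side, which gives the rule
\begin{equation}\label{rule}
\int\frac{\ud y}{2\pi i}\frac{f(s_0,s_1)}{s_0s_1}=\frac{f(s,0)}{E},\qquad s\equiv\frac E\zb .
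\end{equation}
The same rule holds for the quark self-energy, which depends only on $s_0$. We call the sum of all terms evaluated by Eq.~\eqref{rule} the quark side. The other terms are its mirror image. On the quark side
\begin{equation}
\Delta=t\cb\,\cD_\chi,\qquad \cD_\chi=t\omega_\chi+\tb s,\qquad
\omega_\chi=\frac{\kappa_\chi^2}{\cb}=m_0^2+\chi Q^2+\frac{\chi m_1^2}{\cb}.
\end{equation}

Since $s>0$, the integral of $\mathcal N/\Delta$ is finite and $\mathcal N$ can be evaluated in four dimensions:
\begin{equation}
\mathcal N_S=-2p_0\cdot p_1+2m_0m_1-m_1\slashed p_0+m_0\slashed p_1,\qquad
\mathcal N^\nu=\slashed p_1\gamma^\nu\slashed p_0+2m_1p_0^\nu-2m_0p_1^\nu-m_0m_1\gamma^\nu .
\end{equation}
Put $H=-2k_0\cdot k_1=Q^2+m_0^2+m_1^2-s$ and $m_\chi^2=\cb m_0^2+\chi m_1^2$. Then
\begin{align}
p_0\cdot p_1&=-\tfrac12\tb H+tm_\chi^2-\Delta,\nonumber\\
\slashed p_1\gamma^\nu\slashed p_0&=(\Delta+\tb H-tm_\chi^2)\gamma^\nu-\tb\,\slashed k_0\gamma^\nu\slashed k_1
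+2(1-t\cb)p_1^\nu\slashed k_0+2(1-t\chi)p_0^\nu\slashed k_1 .
\end{align}
Now use $\slashed k_1v=-m_1v$ and $\bar u\slashed k_0=\bar u\,(m_0-s\gamma^+/2z)$, together with $p_0^+=z-tw$, $p_1^+=\zb+tw$ and $\mathbf p_0=-\mathbf p_1=\tb\Pt$. The result is
\begin{equation}\label{num}
\sqrt{z\zb}\,\bar u\mathcal Nv=(n_\Gamma\Delta+\tb H)V-tY-sZ .
\end{equation}
Here $n_\Gamma=1$ for a vector and $2$ for a scalar, $Y$ is given in Eq.~\eqref{XY}, and
\begin{equation}
Z_+=2\zb(1-t\cb)(\zb+tw),\qquad Z_j=\zb\tb\big[m_1\gamma^j-2(1-t\cb)P^j\big],\qquad Z_S=\zb\big[t\cb(m_0+m_1)-m_1\big].
\end{equation}
The contribution of the vertex to the quark side of $E\tilde\psi^{(1)}$ is therefore
\begin{equation}\label{C1}
C_1=\av{\int\ud t\left\{2t\big[c_\Gamma(L_\varepsilon-1-\ln\Delta)-1\big]V+\frac{-\tb HV+tY+sZ}{\cb\,\cD_\chi}\right\}} .
\end{equation}

\paragraph{Self-energy}
The covariant self-energy is $a_s\int\ud t\,[(2-\varepsilon)m_0-(1-\varepsilon)\tb\slashed k_0]\,[L_\varepsilon-\ln(t\cD_0)]$. Subtracting its value at $\slashed k_0=m_0$ and integrating the mass term by parts leaves
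\[
a_s(\slashed k_0-m_0)\left[\frac{1-L_\varepsilon}{2}+\int\ud t\,\tb\ln(t\cD_0)\right]-a_sm_0s\int\ud t\,\frac{1+t/2}{\cD_0}.
\]
We multiply by $-(\slashed k_0+m_0)\Gamma/s$ and obtain
\begin{equation}\label{C2}
C_2=V\left\{\frac{1-L_\varepsilon}{2}+\int\ud t\left[\tb\ln(t\cD_0)+\frac{m_0^2(2+t)}{\cD_0}\right]\right\}
-\zb m_0\Gamma_\perp\int\ud t\left(1+\frac t2\right)\frac{s}{\cD_0}.
\end{equation}

\paragraph{Gauge terms}
Let $S_i(k)=(\slashed k-m_i)^{-1}$. At a gluon vertex contracted with $l$, write $\slashed l=S_0^{-1}(k_0)-S_0^{-1}(k_0-l)$, or the analogous identity on the antiquark line. Each such vertex in the triangle gives one term with an external inverse propagator and one term without. The latter cancels against a term of the adjacent self-energy. Apart from scaleless integrals, what remains is
\begin{equation}
ig^2C_F\int\frac{\ud^Dl}{(2\pi)^D}\frac{\theta(|l^+|-\alpha)}{l^+\,l^2}\,
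S_0^{-1}(k_0)S_0(k_0-l)\big[\gamma^+S_0(k_0)\Gamma+\Gamma S_1(-k_1-l)\gamma^+\big]
\end{equation}
and its mirror image.

Because $\bar uS_0^{-1}(k_0)=-s_0\bar u\gamma^+/2z$, the numerators do not depend on $l^-$ and are at most linear in $\mathbf l$. After Feynman parametrization, the minus integral sets the plus component of the shifted loop momentum to zero~\cite{CM}. Thus $l^+\to tz$ in the first term and $l^+\to tw$ in the second. The numerator of the second term is
\[
\bar u\gamma^+(\slashed p_0+m_0)\Gamma(-\slashed p_1+m_1)\gamma^+v=-4\sqrt{z\zb}\;V(z-tw,\tb\Pt).
\]
The factor $s_0$ removes the pole at $s_0=0$, so this term vanishes for $\chi>z$. The two terms give
\begin{align}
C_3&=-V\int_{\alpha/z}^1\ud t\,\frac{\tb}{t}\,\big[L_\varepsilon-\ln(t\cD_0)\big],\label{C3}\\
C_4&=\av{\left(\frac1w-\frac1\cb\right)\int\frac{\ud t}{t}\,\theta(tw-\alpha)\,\frac{s}{\cD_\chi}\,V(z-tw,\tb\Pt)},\label{C4}
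\end{align}
where $1/w-1/\cb=\zb/(w\cb)$. From Eq.~\eqref{tree},
\begin{equation}\label{shift}
V(z-tw,\tb\Pt)=V-tV'+twT,\qquad T_+=2(z-\zb-tw),\quad T_j=(m_0-m_1)\gamma^j+2\tb P^j,\quad T_S=m_0+m_1 .
\end{equation}
The $T$ term of $C_4$ and the $Z$ term of $C_1$ add up to $\av{\int\ud t\,Xs/\cD_\chi}$ with $X=(Z+\zb T)/\cb$. This is the $X$ of Eq.~\eqref{XY}.

\section{Reduction to one integral}

\paragraph{Terms proportional to the tree vertex}
Introduce
\[
L_\alpha=\ln\frac z\alpha,\qquad L_E=\ln\frac{E}{\kappa^2}=\ln\frac{s}{\omega_z},\qquad
\ell_\chi=\ln\frac{\cD_\chi}{s},\qquad \Phi_\chi=\int\ud t\,\frac{s}{\cD_\chi}.
\]
The identity $s/\cD_\chi=1-t\partial_t\ell_\chi$ gives
\begin{equation}\label{p1}
\int\ud t\,\ell_\chi=\ln\frac{\omega_\chi}{s}-1+\Phi_\chi,\qquad
\int\ud t\,2t\,(L_\varepsilon-1-\ln\Delta)=L_\varepsilon-\ln\kappa_\chi^2-\int\ud t\,\frac{ts}{\cD_\chi}.
\end{equation}
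Next, write $H=\cb\omega'_\chi+(\omega_\chi-s)-2\chi m_1^2/\cb$, where $\omega'_\chi=\partial_\chi\omega_\chi$. Since $\partial_\chi\ell_\chi=t\omega_\chi'/\cD_\chi$ and $\partial_t\ell_\chi=(\omega_\chi-s)/\cD_\chi$, the first two pieces can be integrated over $\chi$ and $t$ respectively:
\begin{align}
-\av{\int\ud t\,\frac{\tb H}{\cb\cD_\chi}}={}&\int\ud t\,\frac\tb t\,\ell_0+\Li\Big(1-\frac{\omega_z}{s}\Big)-L_E-1+\Phi_z\nonumber\\
&+\av{\frac1\cb\Big[1-\ln\frac{\omega_\chi}{s}-\Phi_\chi\Big]}+2m_1^2\av{\frac{\chi}{\cb^2}\int\ud t\,\frac{\tb}{\cD_\chi}} .\label{p2}
\end{align}
In the $V$ term of $C_4$, the $t$ integral equals $\ln[sw/(\alpha\omega_\chi)]+\ln[1-(\alpha/w)(1-\omega_\chi/s)]$ for $w>\alpha$. As $\alpha\to0$, the second logarithm contributes only from $w=\mathcal O(\alpha)$, where it integrates to a dilogarithm. The coefficient of $V$ becomes
\begin{equation}\label{p3}
\frac{L_\alpha^2}{2}+L_\alpha\ln\zb+(L_\alpha+\ln\zb)L_E-\Li\Big(-\frac z\zb\Big)-\Li\Big(1-\frac{\omega_z}{s}\Big)
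+\av{\Big(\frac1w-\frac1\cb\Big)\ln\frac{\omega_z}{\omega_\chi}} .
\end{equation}
The coefficient of $V$ in $C_2+C_3$ is
\begin{equation}\label{p4}
\Big(\frac12-L_\alpha\Big)(L_\varepsilon-\ln s)-\frac{L_\alpha^2}{2}+\frac34
+\int\ud t\left[\Big(\frac\tb t+\tb\Big)\ell_0+\frac{m_0^2(2+t)}{\cD_0}\right].
\end{equation}
Both $L_\alpha^2$ and the $\Pt$-dependent dilogarithm cancel in the sum of Eqs.~\eqref{p2}--\eqref{p4}.

In the terms at $\chi=0$, put $\sigma=tm_0^2/\tb$, so that $\ell_0=\ln\tb+\ln(1+\sigma/s)$. Integrate the second logarithm by parts, using the primitive $2\ln t+\frac32-t-\frac12t^2$. This gives
\begin{equation}\label{p5}
\int\ud t\left[\Big(\frac{2\tb}{t}+\tb\Big)\ell_0+\frac{m_0^2(2+t)}{\cD_0}\right]
=\frac74-\frac{\pi^2}{3}-\int_0^\infty\frac{\ud\sigma}{\sigma+s}\left[2\ln t_0-\frac{1-t_0^2}{2}\right].
\end{equation}
Finally, $\av{w^{-1}\ln(\cb/\zb)}=-\Li(-z/\zb)$. The terms of $C_1+\dots+C_4$ with no remaining $t$ or $\sigma$ integral then add up to $V$ times
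\begin{align}
&-L_\alpha(L_\varepsilon-\ln\kappa^2-2L_E)+\frac12(L_\varepsilon-\ln\kappa^2)-\frac32L_E-\frac12\ln\zb+\frac32-\frac{\pi^2}{3}\nonumber\\
&\qquad-2\Li\Big(-\frac z\zb\Big)+\av{\frac1w\ln\frac{\kappa^2}{\kappa_\chi^2}+c_\Gamma(L_\varepsilon-\ln\kappa_\chi^2)-1}.
\end{align}
We add the mirror image and use $\Li(-z/\zb)+\Li(-\zb/z)=-\frac{\pi^2}{6}-\frac12\ln^2(z/\zb)$. For the scalar we also add the $\overline{\rm MS}$ counterterm $-\frac32(L_\varepsilon-\ln\mu^2)V$. The total is
\begin{equation}\label{logs}
\left[\frac32+\ln\frac\alpha z+\ln\frac\alpha\zb\right](L_\varepsilon-\ln\kappa^2-2L_E)\,V+\Omega_\Gamma V .
\end{equation}

\paragraph{The mass shift}
In the remaining terms we change variables at fixed $\chi$ to $\sigma=t\omega_\chi/\tb$, which is Eq.~\eqref{tdef}. Then $\ud t/\cD_\chi=t\,\ud\sigma/[\sigma(\sigma+s)]$, and for any function $f(t)$
\begin{equation}\label{spec}
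\frac1E\int\ud t\,\frac{sf}{\cD_\chi}=\int_0^\infty\frac{\ud\sigma}{\sigma}\frac{tf}{E+\zb\sigma},\qquad
\frac1E\int\ud t\,\frac{f}{\cD_\chi}=-\int_0^\infty\frac{\ud\sigma}{\sigma}\,\frac{tf}{\sigma}\left[\frac1{E+\zb\sigma}-\frac1E\right].
\end{equation}
The denominator $E+\zb\sigma=\Pt^2+\kappa(\sigma)^2$ does not depend on $\chi$. This is why the $\chi$ integral can be done in closed form.

The second formula applies to the $Y$ term of $C_1$ and to the last term of Eq.~\eqref{p2}. With the integral in Eq.~\eqref{p5}, these give $\mathcal B$. The first formula applies to the $\Phi$ terms of Eq.~\eqref{p2}, the last term of Eq.~\eqref{p1}, the $\Gamma_\perp$ term of $C_2$ and the $X$ term. These give all of $\mathcal A$ except its $V'$ part.

The $V'$ term of $C_4$ has the weight $\av{t/\cb}-\av{\theta(tw-\alpha)\,t/w}$. From $1/t=1+\omega_\chi/\sigma$ one finds
\begin{equation}
\frac{t-t_z}{w}=\frac{t\,t_z}{\sigma}\left(\omega'_\chi+\frac{m_1^2w}{\zb\cb^2}\right),\qquad \frac{t\omega'_\chi}{\sigma}=-\partial_\chi\ln t .
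\end{equation}
Therefore, as $\alpha\to0$,
\begin{equation}
\av{\theta(tw-\alpha)\frac tw}=t_z\ln\frac{zt_z}{\alpha}+\av{\frac{t-t_z}{w}}
=t_z\left[L_\alpha+\ln t_0+\frac{m_1^2}{\zb\sigma}\av{\frac{wt}{\cb^2}}\right].
\end{equation}
This gives the $V'$ part of Eq.~\eqref{A}, plus a term $(\frac34-L_\alpha)\Phi_zV'$. The function $\Phi_z=EL_E/\Pt^2$ is mirror symmetric. This extra term and its mirror image thus carry the same square bracket as Eq.~\eqref{logs}.

\paragraph{Fourier transform}
The transform of $E^{-1-b}$ is $(r/2\kappa)^bK_b(\kappa r)/\Gamma(1+b)$. Differentiating at $b=0$ shows that $(L_\varepsilon-\ln\kappa^2-2L_E)/E$ transforms into $L_rK_0(\kappa r)$. When $\Pt=-i\nabla_{\rt}$ acts on $L_r$, it produces $-2i\rt K_0(\kappa r)/r^2$. This is canceled by the transform of $\Pt\Phi_z/E$, which is $(2i\rt/r)\int_\kappa^\infty\ud k\,K_1(kr)=2i\rt K_0(\kappa r)/r^2$. Hence
\begin{equation}
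\frac{(L_\varepsilon-\ln\kappa^2-2L_E)V+\Phi_zV'}{E}\ \longrightarrow\ L_r\,\psi^{(0)} .
\end{equation}
Transforming Eq.~\eqref{spec} gives Eq.~\eqref{I}. This completes the derivation of Eq.~\eqref{main}.

\section{Gluon emission and UV subtraction}

Consider emission from the quark. The parent quark has momentum $k=q-k_1$, with $k^+=z=z_0+z_2$ and $\mathbf k=\Pt$. Let $\Kt=\mathbf k_2-\xi\Pt$. The two energy denominators, each equal to $Q^2$ plus the squared invariant mass of the state, are
\[
D_2=\frac{E}{z\zb},\qquad D_3=\frac{\Kt^2+\xi^2m_0^2+\zeta E}{z\xi\xb}.
\]
Without the coupling and color matrix, the amplitude is $\bar u(0)\slashed\epsilon_a(\slashed k+m_0)\Gamma v(1)/(zD_2D_3)$. We insert $\slashed k+m_0=\sum u\bar u-\frac12D_2\gamma^+$, whose second term is the instantaneous quark exchange. In terms of good components,
\[
\bar u(0)\slashed\epsilon_au=\frac{U^a}{\xi\sqrt{\xb}},\qquad U^a=2\xb K^a-\xi\hat K\gamma^a-\xi^2m_0\gamma^a .
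\]
The amplitude is then $\sqrt{z_0z_1}\,\tilde\phi^a$, with
\begin{equation}\label{phimom}
\tilde\phi^a=\frac{U^aV/E-\xi\xb\,\gamma^a\Gamma_\perp}{\Kt^2+\xi^2m_0^2+\zeta E}.
\end{equation}
Emission from the antiquark is the mirror image, with the opposite color charge.

The momenta $\Pt$ and $\Kt$ are conjugate to $\Rt$ and $\xt_{20}$. We use
\[
\frac{1}{E(\Kt^2+\xi^2m_0^2+\zeta E)}=\int_\zeta^\infty\frac{\ud u}{(\Kt^2+\xi^2m_0^2+uE)^2}.
\]
After the rescaling $\Kt\to\sqrt u\,\Kt$, the integral $\int\ud^2\Pt\,\ud^2\Kt/(2\pi)^2$ is an isotropic four-dimensional Fourier transform. It maps the integrand on the right to $\mathcal F_0(u)/2u$, and the single denominator in Eq.~\eqref{phimom} to $\mathcal F_1(\zeta)$. The numerators follow from $\nabla_{\Rt}\mathcal F_n=-\Rt\mathcal F_{n+1}$ and $\nabla_{\xt_{20}}\mathcal F_n=-u\xt_{20}\mathcal F_{n+1}$. This proves Eq.~\eqref{three}.

The longitudinal phase spaces are $\ud z/(4\pi z\zb)$ and $\ud z_0\ud z_2/[(4\pi)^2z_0z_1z_2]$. The optical theorem and the color sums supply the factors $2N_c$ and $2N_cC_Fg^2$. With the amplitudes $\sqrt{z\zb}\,\tilde\psi$ and $\sqrt{z_0z_1}\,\tilde\psi^a$, this gives the prefactors in Eq.~\eqref{xs}.

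The only nonintegrable singularity at $\xt_2\to\xt_0$ is the square of the large-$\Kt$ limit of Eq.~\eqref{phimom}. This limit is $(U^a/\Kt^2)\,V/E$, with the mass term of $U^a$ dropped. In $D$ dimensions, $\sum_aU^{a\dagger}U^a$ is then $[4\xb+(D-2)\xi^2]\Kt^2$ times the unit matrix. The singular term is therefore proportional to the LO overlap for every $\lambda$ and $\lambda'$. We subtract it with a Gaussian factor, as in Eq.~\eqref{xs}, and add back its $D$-dimensional integral. The transverse part of that integral is
\begin{equation}
2\pi\mu^{2\varepsilon}\int\ud^{2-2\varepsilon}\xt\,
\frac{\Gamma(1-\varepsilon)^2}{4\pi^{2-2\varepsilon}}\,\frac{e^{-\xt^2/(r^2e^{\gamma_E})}}{(\xt^2)^{1-2\varepsilon}}
=\frac12\big(\pi\mu^2r^2e^{\gamma_E}\big)^\varepsilon\,\Gamma(\varepsilon)\Gamma(1-\varepsilon)=\frac{L_r}{2}+\mathcal O(\varepsilon).
\end{equation}
The term added back is thus the LO integrand times
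\begin{equation}
a_s\int_{\alpha/z}^1\frac{\ud\xi}{\xi}\big[4\xb+(2-2\varepsilon)\xi^2\big]\frac{L_r}{2}
=-a_s\left[\Big(\frac32+2\ln\frac\alpha z\Big)L_r+\frac12\right].
\end{equation}
With its mirror image, it cancels the $L_r$ term of Eq.~\eqref{main} in the amplitude and in the conjugate amplitude, and it replaces $\Omega_\Gamma$ by $\Omega_\Gamma-\frac12$. The poles cancel before any trace is taken, so traces containing $\gamma_5$ are needed only in four dimensions. This proves Eq.~\eqref{xs}.

\section{Explicit expressions for the weights and helicity sums}

Define $J_k=\av{\cb^{\,k}/(\kappa_\chi^2+\cb\sigma)}$. After substituting $\chi=1-\cb$ and $w=\cb-\zb$, each bracket in Eqs.~\eqref{A} and \eqref{B} is a finite sum of the moments
\begin{equation}\label{mom}
\av{\cb^{\,k-1}t^{n+1}}=\frac{\sigma^{n+1}}{n!}\left(-\frac{\partial}{\partial\sigma}\right)^nJ_k,\qquad -1\le k\le2,\quad 0\le n\le2 .
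\end{equation}
The denominator of $J_k$ is $m_1^2+\nu\cb-Q^2\cb^2$, with $\nu=Q^2+m_0^2-m_1^2+\sigma$. Setting $\rho=\sqrt{\nu^2+4Q^2m_1^2}$, one finds
\begin{equation}\label{J0}
J_0=\frac1\rho\ln\frac{\big[m_0^2+\sigma+\kappa(\sigma)^2+z^2Q^2+z\rho\big]^2}{4(m_0^2+\sigma)\,\kappa(\sigma)^2}.
\end{equation}
The other three integrals follow from
\begin{equation}\label{rec}
2Q^2J_1=\nu J_0-\ln\frac{m_0^2+\sigma}{\kappa(\sigma)^2},\qquad
Q^2J_2=\nu J_1+m_1^2J_0-z,\qquad
m_1^2J_{-1}=Q^2J_1-\nu J_0-\ln\zb .
\end{equation}
In the weights, $J_{-1}$ always comes multiplied by $m_1^2$.

Let $\chi_-\le0$ and $\chi_+\ge1$ be the zeros of $\kappa_\chi^2$. The integrals in Eq.~\eqref{Omega} are
\begin{equation}\label{dilog}
\begin{aligned}
\int_0^1\frac{\ud\chi}{|z-\chi|}\ln\frac{\kappa^2}{\kappa_\chi^2}&=\sum_\pm\left[\Li\Big(\frac{z}{z-\chi_\pm}\Big)+\Li\Big(\frac{\zb}{\chi_\pm-z}\Big)\right],\\
\int_0^1\ud\chi\,\ln\kappa_\chi^2&=\ln Q^2-2+\sum_\pm\big[\chi_\pm\ln|\chi_\pm|+\cb_\pm\ln|\cb_\pm|\big].
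\end{aligned}
\end{equation}

With $\mathbf e=\rt/r$, the momenta in Eq.~\eqref{I} act as
\[
P^iK_0(kr)=ie^ikK_1(kr),\qquad
P^iP^jK_0(kr)=-k^2\left[\Big(e^ie^j-\frac{\delta^{ij}}{2}\Big)K_2(kr)+\frac{\delta^{ij}}{2}K_0(kr)\right].
\]
The finite two-parton wave functions therefore have the form
\begin{equation}
\psi_j=i(f_1\gamma^j\hat e-f_2\hat e\gamma^j)+f_3\gamma^j+f_4(2e^j\hat e-\gamma^j),\qquad
\psi_\lambda=h_{1\lambda}+ih_{2\lambda}\hat e\quad(\lambda=L,q),
\end{equation}
with real coefficients. For each coefficient define $f^\pm=g_Vf(m_1)\mp g_Af(-m_1)$. The helicity sums are then
\begin{equation}\label{hel}
\tr\Psi_{\pm1}^\dagger\Psi_{\pm1}=2\big[(f_1^\pm)^2+(f_2^\mp)^2+(f_3^\mp)^2+(f_4^\pm)^2\big],\qquad
\tr\Psi_\lambda^\dagger\Psi_{\lambda'}=\sum_\pm\big(h^\pm_{1\lambda}h^\pm_{1\lambda'}+h^\pm_{2\lambda}h^\pm_{2\lambda'}\big),
\end{equation}
to be expanded to first order in $a_s$. At LO they reproduce the $W$ boson densities of Ref.~\cite{FZ}.

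\section{Checks}

\paragraph{Equal masses}
Set $m_0=m_1=m$. The integration variables $u$ and $\xi$ in the loop correction of Ref.~\cite{BLP} are our $t/\tb$ and $t_0$.\footnote{In $I^T_{\mathcal V}$ of the arXiv version of Ref.~\cite{BLP}, we read $1-\xi$ for $1-x$ in the second integral, and $1-\chi$ for $1-\xi$ in the third.} With $\beta=m^2(2\chi-1)/(\sigma\cb^2)$, one has
\[
\chi\partial_\chi t=-t\tb-\beta t^2,\qquad \partial_\chi(wt)=-\frac{t^2}{t_z}+\frac{m^2w^2t^2}{\zb\cb^2\sigma}.
\]
The first relation implies
\begin{equation}\label{ibp}
\av{(1-\beta)t^2}=zt_z,\qquad 2\av{(1-\beta)t^3}=zt_z^2+\av{t^2},\qquad 2\av{(1-\beta)wt^3}=z\av{t^2}.
\end{equation}
For $\Gamma=\gamma^+$ these give $\mathcal A_+=-V_+\av{\beta t^2(1+wt)}/z$. The $\Pt$-independent part of $(\mathcal A_++\mathcal B_+)/V_+$ becomes
\begin{equation}
2\ln t_0-\frac{1-t_0^2}{2}-\frac{m^2}{\sigma}\av{\frac{t}{\cb^2}\left[2\chi+\frac{(2z-1)\chi wt-w^2t^2}{z\zb}\right]},
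\end{equation}
which is the weight in $I^L_{\mathcal V}$ of Ref.~\cite{BLP}.

For $\Gamma=\gamma^j$, the same relations turn the weight of $V'_j$ into that of $I^T_{\mathcal V}$. The weight of $-P^j$ differs from that of $I_{\mathcal N}^T$ by $-z\zb t_z(4-t_z)$. The weight of $m\gamma^j$ differs from that of $I^T_{\mathcal{VMS}}$ by $(1-2z)t_z$. Both differences cancel against the mirror image. The traceless structure agrees with $\mathcal S^T$ after one integration by parts in $\sigma$.

The terms with argument $\kappa r$ involve $\beta_k=\av{\chi^k\sigma\beta/\omega_\chi}$. With $\gamma=\sqrt{1+4m^2/Q^2}$,
\begin{equation}
\beta_0=-\ln\zb-\gamma\ln\frac{1+\gamma}{1+\gamma-2z}+\frac{1-\gamma}{2}\ln\frac{\kappa^2}{m^2},\qquad
\beta_1=\beta_0+\frac{m^2}{Q^2}\ln\frac{\kappa^2}{m^2}.
\end{equation}
Arranging the subtractions as in Ref.~\cite{BLP}, we recover its rational constants, its function $L$, and
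\begin{equation}
\begin{gathered}
\Omega^L_{\mathcal V}=\frac{\beta_1-2\beta_0}{2z}+[z\leftrightarrow\zb],\qquad
\Omega^T_{\mathcal V}=-\beta_0-\frac{\beta_1}{2z}+[z\leftrightarrow\zb],\\
\Omega^T_{\mathcal N}=-\zb\Big(2\beta_0+\frac{\beta_1}{z}\Big)-[z\leftrightarrow\zb].
\end{gathered}
\end{equation}
These are the functions given there. The traces of Eq.~\eqref{three} also reproduce its $q\bar qg$ cross sections, with $\mathcal G^{(l+1;k+1)}=2^{k+l+2}\mathcal G_{kl}$ and $\mathcal H=4\mathcal F_1(\zeta)$.

\paragraph{Ward identity for two masses}
At $s_0=s_1=0$, the vector vertex contracted with $q$ must equal the scalar vertex times the difference of the bare masses. The $H$ terms of Eq.~\eqref{num} satisfy this by themselves. In the other terms we integrate over $t$ and integrate $\ln\kappa_\chi^2$ by parts, using $\partial_\chi M_\chi^+=m_1-m_0$. The boundary terms cancel the logarithms in Eq.~\eqref{msbar}. The difference of the two sides is then $a_s\int_0^1\ud\chi/\kappa_\chi^2$ times
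\[
Q^2\Big[\tfrac32(1-2\chi)M_\chi^+-\tfrac12M_\chi^--\cb^2m_0+\chi^2m_1\Big]
-(m_0^2-m_1^2)M^+_\chi-(m_0-m_1)^2M^-_\chi+2(m_0-m_1)\kappa_\chi^2 .
\]
This vanishes identically, which tests the functions $Y_\Gamma$ for $m_0\ne m_1$.

\paragraph{Large transverse momentum}
For $s\to\infty$, the dependence on $\ln\kappa_\chi^2$ must be given by the Efremov--Radyushkin--Brodsky--Lepage kernel~\cite{ER,LB} acting on the tree vertex $V(\chi,\mathbf0)$. On the quark side, the coefficient of $-\ln\kappa_\chi^2$ is
\begin{equation}
\Big(\frac1w-\frac1\cb\Big)V(z,\mathbf0)+X\big|_{t=1}=\frac\zb\cb\Big(\frac1w+\delta_\Gamma\Big)V(\chi,\mathbf0),
\qquad \delta_+=\delta_S=1,\quad\delta_j=0 .
\end{equation}
These are the known kernels for antiparallel and parallel quark helicities, respectively. This tests the functions $X_\Gamma$ for $m_0\neq m_1$.

\end{document}
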